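\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathpazo}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sVir}{\mathscr{V}\mathrm{ir}}
\newcommand{\bVir}{\mathbf{Vir}}
\newcommand{\VVert}{\mathbb{V}\mathrm{ert}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vac}{|0\rangle}
\newcommand{\cl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Virasoro factorization algebra and the Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

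\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Williams \cite{W}, which recovers the Virasoro vertex algebra from a factorization algebra built out of holomorphic vector fields. We use the general formalism of Costello and Gwilliam \cite{CG}, in which the theorem is stated. Beyond that, the only analysis we need is Fourier series and the Cauchy transform in one variable.

A representation of the Virasoro algebra of central charge $c$ is a family of operators $L_n$, $n\in\bfZ$, satisfying
\begin{equation}\label{vir}
[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\,\delta_{m,-n}\,c .
\end{equation}
The vacuum representation is a vertex algebra, denoted $\bVir_c$. On the geometric side, the Dolbeault complex of vector fields on $\bfC$ carries a cocycle $\omega$ of Gelfand--Fuks type. Its factorization envelope, twisted by $c\omega$, is denoted $\sVir_c$. Costello and Gwilliam attach a vertex algebra $\VVert(\sF)$ to any factorization algebra $\sF$ on $\bfC$ that satisfies certain holomorphicity and finiteness conditions. We prove the following, which is Theorem 1.1 of \cite{W} together with its refinement, Theorem 4.5 there.

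\begin{theorem}[Williams]\label{main}
For every $c\in\bfC$, the twisted envelope $\sVir_c$ is a factorization algebra on $\bfC$ to which the construction $\VVert$ applies, and there is an isomorphism of vertex algebras
\[
\Psi:\bVir_c\xrightarrow{\ \cong\ }\VVert(\sVir_c).
\]
The same holds over $\bfC[c]$ when $c$ is an indeterminate.
\end{theorem}

The proof in \cite{W} follows the treatment of Kac--Moody algebras in \cite[\S5.5]{CG}. It first maps the enveloping algebra of the Virasoro algebra into the observables on an annulus, by computing commutators on three nested annuli. Next it finds the cohomology of a disk by Serre duality, and recognizes the vacuum module by passing to associated graded spaces. Finally, a contour integral shows that the annular operators are the modes of a vertex operator. Nishinaka \cite{N} has extended the theorem to a large class of Lie conformal algebras, in a bornological setting. His proof also locates the enveloping algebra in the observables on annuli. Vicedo \cite{V} treats non-chiral versions, with values in vector spaces without topology. Bruegmann \cite{B} realizes every $\bfZ$-graded vertex algebra by a different factorization algebra, whose comparison with $\sVir_c$ is listed as open in \cite{N}.

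Two observations shorten the argument. The first is that, in a fixed rotation weight, one explicit operator contracts all tensor powers of the Dolbeault complex of a disk onto their cohomology. It is the Cauchy transform, applied after removing finitely many moments and the high Fourier modes. This replaces Serre duality on polydisks, and it works for smooth families without change. The second is that, straight from the definition of $\VVert$, each mode of the generating field is multiplication by a Fourier component of one translated bump form. The Poincar\'e--Birkhoff--Witt monomials in these modes are then a basis, before any relation between the modes is known. We therefore need no algebra of annular observables, and there are no two actions to compare. The relations (\ref{vir}) come from the differential of a single quadratic element, through the commutator formula that holds in every vertex algebra.

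From \cite{CG} we quote the theorem that defines $\VVert$ (Theorem \ref{cg} below), as \cite{W} does, and we verify all of its hypotheses. From \cite{W} we take only definitions.

\subsection{Notation and conventions}

\begin{itemize}
\item We put $R=\bfC$ if $c$ is a number and $R=\bfC[c]$ if $c$ is an indeterminate, and treat the two cases together.

\item $D_r$ is the open disk $|z|<r$, for $0<r\le\infty$. A prime denotes $\partial/\partial z$, and $\dd^2z=i\,\dd z\wedge\dd\zbar=2\,\dd x\,\dd y$. The cohomology class of a cocycle $v$ is $\cl{v}$.

\item Tensor products of spaces of compactly supported smooth sections are completed as in \cite{CG} and \cite[\S4.3]{W}. That is, they consist of all compactly supported smooth sections of the external tensor product over the product manifold.

\item A family of such sections, parametrized by a manifold, is \emph{smooth} if it is jointly smooth and, locally in the parameter, is supported in a fixed compact set. A smooth family in a direct sum lies locally in finitely many summands. This makes our complexes differentiable cochain complexes in the sense of \cite{CG}. A \emph{quasi-isomorphism} is required to be one on germs of smooth families.
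\end{itemize}

\subsection{Acknowledgements}

Several ingredients are borrowed. Representing modes by forms on annuli, and obtaining relations by differentiating a $\dbar$-primitive times an observable, are ideas of \cite{CG,W}. Vicedo \cite[\S3]{V} also reads modes off the factorization product, and recovers the Virasoro relations from the products of the generator with itself. Lemma \ref{cauchy} is classical, and the extension of a homotopy to tensor powers is the standard ``tensor trick'' of homological perturbation theory. Explicit contractions appear in related settings in \cite[\S4]{ET}, for de Rham complexes of disks, and in \cite[\S3]{BCSV}, for Dolbeault complexes on the projective line. What we contribute is the truncated homotopy of Section \ref{secdbar} and the shorter route through Section \ref{secvert}.

\section{Vector fields on $\bfC$ and their envelope}

In this section we recall the definition of $\sVir_c$ and describe its symmetries.

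\subsection{The local Lie algebra and its cocycle}

For $U\subset\bfC$ open, let $\sL_c(U)=\Omega^{0,*}_c(U)\,\partial_z$ be the compactly supported Dolbeault complex of the holomorphic tangent bundle. Its bracket and cocycle are
\[
[f\partial_z,g\partial_z]=(fg'-f'g)\partial_z,\qquad
\omega(f\partial_z,g\partial_z)=\frac{1}{2\pi}\frac1{12}\int_U (f'''g)_1\,\dd^2z ,
\]
where $(-)_1$ is the coefficient of $\dd\zbar$. Integration by parts shows that $\omega$ is antisymmetric and compatible with $\dbar$. It also turns the integrand of $\omega(h\partial_z,[f\partial_z,g\partial_z])$ into $h''(f''g-fg'')$, whose cyclic sum is zero. Thus $\omega$ is a cocycle.

\subsection{The twisted envelope}\label{secenv}

Write $A(U)=\sL_c(U)[1]$. Then $A^{-1}$ consists of vector fields $X=f\partial_z$, and $A^0$ consists of \emph{forms} $\alpha=g\,\dd\zbar\,\partial_z$, where $f$ and $g$ are now functions. The twisted envelope is
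\[
\sVir_c(U)=\Big(R\otimes\bigoplus_{p\ge0}\Sym^pA(U),\ \ \dd=\dbar+\delta\Big).
\]
Here $\dbar$ acts as a derivation. The Chevalley--Eilenberg operator $\delta$ applies $[-,-]+c\,\omega$ to each pair of factors, so it lowers the \emph{symmetric degree} $p$. As in \cite[\S3]{W}, the signs are such that
\begin{equation}\label{diff}
\dd X=\dbar X,\qquad \dd(X\alpha)=(\dbar X)\,\alpha+[X,\alpha]+c\,\omega(X,\alpha).
\end{equation}
The complex lies in cohomological degrees $\le0$, so every element of degree zero is a cocycle.

The structure maps extend by zero and multiply. They are cochain maps because the bracket and $\omega$ vanish on sections with disjoint supports. The result is a factorization algebra by the standard argument of \cite[Chapter 6]{CG}, which we recall. Decomposing $(U\sqcup U')^p$ gives $\sVir_c(U\sqcup U')\cong\sVir_c(U)\otimes_R\sVir_c(U')$. If $\{U_i\}$ is a Weiss cover of $U$, then $\{U_i^p\}$ covers $U^p$, and a partition of unity contracts the augmented \v{C}ech complex of $A(-)^{\otimes p}$. Taking coinvariants and summing over $p$, we see that the augmented \v{C}ech complex of $\sVir_c$ is exact in each cohomological degree. Both gradings of this double complex are bounded above, so its total complex is acyclic. This is the descent axiom.

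\subsection{Translations and rotations}\label{secsym}

Translations and rotations act smoothly by pushforward. They preserve $\dbar$, the bracket and $\omega$, so they act on $\sVir_c$. We write $v_w$ for the translate of $v$ by $w\in\bfC$. A rotation $t\in S^1$ acts by
\[
t\cdot(f\partial_z)=t\,f(t^{-1}z)\,\partial_z,\qquad
t\cdot(g\,\dd\zbar\,\partial_z)=t^2g(t^{-1}z)\,\dd\zbar\,\partial_z .
\]
An element $v$ has \emph{weight} $k$ if $t\cdot v=t^kv$, and $\sVir_c(D_r)_k$ is the subcomplex of such elements. This grading is the negative of the one in \cite{W}; it will agree with conformal weight.

A distribution on $S^1$ acts on $v\in\sVir_c(D_r)$ by pairing with the smooth family $t\mapsto t\cdot v$. This is a smooth action of the convolution algebra, by cochain maps. In particular we have the projection $P_k$ onto weight $k$. We also have $P_{>M}=\sum_{k>M}P_k$, the action of the distribution $\sum_{k>M}t^{-k}$. These operators preserve the property of being supported in a given closed disk or annulus centered at $0$.

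\section{Disks: a basis for the weight spaces}

In this section we compute the cohomology of $\sVir_c(D_r)_N$. Define the \emph{moments} of a form $\alpha=g\,\dd\zbar\,\partial_z$ by
\[
m_k(\alpha)=-\frac1{2\pi}\int z^{k-2}g\,\dd^2z .
\]
They are defined for $k\ge2$, and for all $k\in\bfZ$ if $\alpha$ vanishes near $0$. Since $m_k(t\cdot\alpha)=t^km_k(\alpha)$, we have
\begin{equation}\label{mp}
m_kP_j=\delta_{j,k}\,m_k .
\end{equation}
We call $\alpha$ \emph{normalized of weight $k$} if it has weight $k$ and $m_k(\alpha)=1$. Its other moments then vanish. For $k\ge2$ such forms exist in every $D_r$: take $g$ to be $\zbar^{\,k-2}$ times a suitable multiple of a radial bump function.

Let $\Lambda_N$ be the finite set of sequences $k_1\ge\dots\ge k_p\ge2$, with $p\ge0$, whose sum is $N$.

\begin{prop}\label{basis}
Fix $0<r\le\infty$ and $N\in\bfZ$. For each $\lambda=(k_1,\dots,k_p)\in\Lambda_N$, choose any product $b_\lambda=\alpha_1\cdots\alpha_p$ in which $\alpha_i\in A^0(D_r)$ is normalized of weight $k_i$. Then the cocycles $b_\lambda$ are linearly independent over $R$, and the inclusion
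\[
B=\bigoplus_{\lambda\in\Lambda_N}R\,b_\lambda\hookrightarrow\sVir_c(D_r)_N
\]
is a quasi-isomorphism.
\end{prop}

After recalling the Cauchy transform, we prove this first for the differential $\dbar$ and then for $\dd$.

\subsection{The Cauchy transform}

For $\alpha=g\,\dd\zbar\,\partial_z\in A^0(\bfC)$, set
\[
G\alpha=\Big(\frac1{2\pi}\int\frac{g(\zeta)}{z-\zeta}\,\dd^2\zeta\Big)\partial_z .
\]
This is a smooth vector field with $\dbar G\alpha=\alpha$ \cite[Theorem 1.2.2]{H}. By Liouville's theorem, it is the only such vector field whose coefficient tends to zero at infinity. Hence $G$ commutes with rotations, and $G\dbar X=X$ when $X$ has compact support.

\begin{lemma}\label{cauchy}
\begin{itemize}
\item[(a)] If $\alpha$ is supported in $|z|\le\rho$, then $G\alpha=-\sum_{k\ge2}m_k(\alpha)\,z^{1-k}\partial_z$ for $|z|>\rho$. In particular, if $m_k(\alpha)=0$ for all $k\ge2$, then $G\alpha$ is supported in $|z|\le\rho$ and $\alpha=\dd(G\alpha)$ is exact.
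\item[(b)] If $\alpha$ vanishes on $D_s$, then $G\alpha=\sum_{k\le1}m_k(\alpha)\,z^{1-k}\partial_z$ on $D_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $1/(z-\zeta)$ as a geometric series, in $\zeta/z$ for (a) and in $z/\zeta$ for (b).
\end{proof}

\subsection{The case of the differential $\dbar$}\label{secdbar}

Let $A=A(D_r)$ and $M=\max(N,1)$. Choose normalized forms $e_k\in A^0$ of weight $k$ for $2\le k\le M$. Define a projection $\sigma$ of $A$ onto their span by
\[
\sigma(\alpha)=\sum_{k=2}^Mm_k(\alpha)\,e_k,\qquad\sigma(X)=0,
\]
and put $\Pi=\sigma+P_{>M}$. Both are cochain maps, since $m_k\dbar=0$ for $k\ge2$ by Stokes' theorem.

By (\ref{mp}) we have $m_k(1-\Pi)=0$ for every $k\ge2$. Indeed, subtracting $\sigma$ removes the moments with $k\le M$, and subtracting $P_{>M}$ removes the others. By Lemma \ref{cauchy}(a), the operator
\[
h=G\,(1-\Pi):A^0\to A^{-1}
\]
therefore preserves compact support in $D_r$. Extend it by zero on $A^{-1}$. The identities $\dbar G=1$ and $G\dbar=1$ give
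\[
\dbar h+h\dbar=1-\Pi .
\]

The operators $\sigma$, $\Pi$ and $h$ are continuous, commute with rotations, and take smooth families to smooth families. We may thus apply them to one variable of an element of $A^{\otimes p}$, treating the other variables as parameters. With the usual Koszul signs,
\[
H=\sum_{i=1}^p\Pi^{\otimes(i-1)}\otimes h\otimes1^{\otimes(p-i)}
\qquad\text{satisfies}\qquad
\dbar H+H\dbar=1-\Pi^{\otimes p},
\]
because the sum telescopes. After averaging $H$ over conjugation by the symmetric group, the same identity holds on $\Sym^pA$.

The key point is that
\begin{equation}\label{key}
\Pi^{\otimes p}=\sigma^{\otimes p}\quad\text{on elements of weight }N .
\end{equation}
To see this, expand such an element in a Fourier series for the separate rotations of the $p$ variables. The series converges in $C^\infty_c$, and each term has weights $(j_1,\dots,j_p)$ with sum $N$. If some $j_i\le1$, both operators kill the term. Otherwise every $j_i$ lies between $2$ and $N$, and in these weights $\Pi=\sigma$.

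By (\ref{key}), the map
\[
\Sym(\sigma):\big(\sVir_c(D_r)_N,\dbar\big)\longrightarrow R[e_2,\dots,e_M]_N
\]
is a homotopy equivalence. It sends $b_\lambda$ to the monomial $e_{k_1}\cdots e_{k_p}$, and these monomials are a basis of the target. So the $b_\lambda$ are independent, and $B\hookrightarrow(\sVir_c(D_r)_N,\dbar)$ is a homotopy equivalence in each symmetric degree.

\subsection{The case of the full differential}

We claim that if $x\in\sVir_c(D_r)_N$ and $\dd x\in B$, then $x\in B+\dd\,\sVir_c(D_r)_N$. Let $x_p$ be the component of $x$ of top symmetric degree $p$. Since $\delta$ lowers that degree and $B$ is graded by it, $\dbar x_p\in B$. By the previous case, $\dbar x_p=0$ and $x_p=b+\dbar y$, with $b\in B$ and $y$ of weight $N$ and symmetric degree $p$. Now $x-b-\dd y$ has the same differential as $x$ and smaller symmetric degree. The claim follows by induction.

The claim shows that every cocycle is cohomologous to an element of $B$. Since $\dd B=0$, it also shows that every exact element of $B$ is zero. The same argument applies to germs of smooth families, because they have bounded symmetric degree and all of our operators preserve smoothness. This proves Proposition \ref{basis}. \qed

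\section{Identifying the vertex algebra}\label{secvert}

In this section we check that $\VVert(\sVir_c)$ is defined, compute the modes of one field, and deduce Theorem \ref{main}.

\subsection{The vacuum module}

We write vertex operators as $Y(u,w)=\sum_nu_{(n)}w^{-n-1}$. In every vertex algebra one has $u_{(n)}\vac=0$ for $n\ge0$, $u_{(-1)}\vac=u$, $u_{(-2)}\vac=Tu$ and $(Tu)_{(n)}=-n\,u_{(n-1)}$. One also has the commutator and iterate formulas \cite[Chapter 4]{K}:
\begin{align}
[u_{(m)},v_{(n)}]&=\sum_{j\ge0}\binom mj\,(u_{(j)}v)_{(m+n-j)},\label{comm}\\
(u_{(m)}v)_{(n)}&=\sum_{j\ge0}(-1)^j\binom mj\Big(u_{(m-j)}v_{(n+j)}-(-1)^mv_{(m+n-j)}u_{(j)}\Big).\label{iter}
\end{align}

The vacuum module $\bVir_c$ is the universal $R$-linear representation of (\ref{vir}) generated by a vector $\vac$ with $L_n\vac=0$ for $n\ge-1$. By the Poincar\'e--Birkhoff--Witt theorem it has the $R$-basis
\begin{equation}\label{pbw}
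L_{-k_1}\cdots L_{-k_p}\vac,\qquad k_1\ge\dots\ge k_p\ge2 .
\end{equation}
It is a vertex algebra with $Y(L_{-2}\vac,w)=\sum_nL_nw^{-n-2}$ \cite[\S2.5]{FBZ}.

\subsection{The construction of Costello and Gwilliam}

The following theorem defines $\VVert$. We state it with our sign convention for weights.

\begin{theorem}[{\cite[\S5.3]{CG}}]\label{cg}
Let $\sF$ be a unital prefactorization algebra on $\bfC$, valued in differentiable cochain complexes and smoothly equivariant for translations and rotations. Assume the following.
\begin{itemize}
\item[(1)] The antiholomorphic infinitesimal translation equals $[\dd,\eta]$ for a derivation $\eta$ of degree $-1$ and weight $-1$ that squares to zero and commutes with translations.
\item[(2)] The action of $S^1$ on each $\sF(D_r)$ extends to a smooth action of the algebra of distributions on $S^1$.
\item[(3)] The maps $\sF(D_r)_N\to\sF(D_s)_N$, for $0<r<s\le\infty$, are quasi-isomorphisms.
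\item[(4)] The differentiable vector space $V_N=\mathrm{H}^*(\sF(\bfC)_N)$ is a countable sequential colimit of finite-dimensional spaces, and is zero for $N\ll0$.
\end{itemize}
Then $\VVert(\sF)=\bigoplus_NV_N$ is a vertex algebra with vacuum $\cl1$ and the following vertex operators. For cocycles $u\in\sF(D_\epsilon)_j$ and $v\in\sF(D_r)_k$, the function
\begin{equation}\label{Y}
w\longmapsto\cl{P_N(u_w\cdot v)}\in V_N,\qquad|w|>r+\epsilon,
\end{equation}
is holomorphic, and its Laurent series is the $V_N$-component of $Y(\cl u,w)\cl v$.
\end{theorem}

Since $t\cdot(u_w\cdot v)=t^{j+k}u_{tw}\cdot v$, replacing $w$ by $tw$ multiplies (\ref{Y}) by $t^{N-j-k}$. Its Laurent series is thus a single monomial. Hence, for any one point $w$ with $|w|>r+\epsilon$,
\begin{equation}\label{mode}
\cl u_{(n)}\cl v=w^{n+1}\cl{P_{j+k-n-1}(u_w\cdot v)} .
\end{equation}

\subsection{Checking the hypotheses}\label{seccheck}

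For (1), define $\eta(g\,\dd\zbar\,\partial_z)=-g\,\partial_z$ and $\eta(X)=0$, and extend $\eta$ to an odd $R$-linear derivation of the symmetric algebra. It has weight $-1$, squares to zero and commutes with translations. Moreover $[\dbar,\eta]=-\partial/\partial\zbar$, which is the $\overline w$-derivative of $v\mapsto v_w$ at $w=0$. It remains to see that $[\delta,\eta]=0$, and it suffices to check this on a product of two factors. On two vector fields it is trivial. On $X\alpha$ it says that $\eta[X,\alpha]=[X,\eta\alpha]$, which is clear. On two forms it says that
\[
[\eta\alpha,\beta]+[\eta\beta,\alpha]+c\,\big(\omega(\eta\alpha,\beta)+\omega(\eta\beta,\alpha)\big)=0 .
\]
This holds because $fg'-f'g$ and $\int f'''g\,\dd^2z$ are antisymmetric in the functions $f$ and $g$.

Condition (2) was noted in Section \ref{secsym}. Condition (3) follows from Proposition \ref{basis}, using the same $b_\lambda$ for both disks. So does (4), since $V_N\cong R^{\Lambda_N}$ and $\Lambda_N$ is empty for $N<0$.

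Thus $V=\VVert(\sVir_c)$ is a vertex algebra, concentrated in cohomological degree zero. Its products are $R$-bilinear by (\ref{mode}).

\subsection{The generating field}

Fix a normalized form $a=g\,\dd\zbar\,\partial_z\in A^0(D_\epsilon)$ of weight $2$. This means that $g$ is radial and $-\frac1{2\pi}\int g\,\dd^2z=1$. Put $\tau=\cl a$, and \emph{define} operators on $V$ by $L_n=\tau_{(n+1)}$.

\begin{lemma}\label{modes}
Let $n\in\bfZ$ and $r<\infty$. There is a normalized form $\ell$ of weight $-n$, supported in $|z|>r$, such that $L_n\cl v=\cl{\ell\,v}$ for every $k$ and every $v\in\sVir_c(D_r)_k$ of cohomological degree zero.
\end{lemma}

\begin{proof}
Choose $w$ with $|w|>r+\epsilon$ and set $\ell=w^{n+2}P_{-n}a_w$. This form has weight $-n$ and is supported in $|z|>r$. Because $v$ has weight $k$, we have $P_{k-n}(a_w\,v)=(P_{-n}a_w)\,v$. So (\ref{mode}) gives $L_n\cl v=\cl{\ell\,v}$. The mean value property of $z^{-n-2}$ around $w$ gives $m_{-n}(a_w)=w^{-n-2}$, and therefore $m_{-n}(\ell)=1$ by (\ref{mp}).
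\end{proof}

\begin{lemma}\label{ope}
We have $L_{-1}\tau=T\tau$, $L_0\tau=2\tau$, and $L_n\tau=\frac c2\,\delta_{n,2}\vac$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $n\ge-1$, and take $\ell$ from Lemma \ref{modes} with $r=\epsilon$. Its only nonzero moment is $m_{-n}(\ell)=1$, and $-n\le1$. By Lemma \ref{cauchy}, the vector field $X=G\ell$ has compact support and equals $z^{n+1}\partial_z$ on $D_\epsilon$. As $g$ is radial,
\[
\omega(X,a)=\frac1{24\pi}\int(z^{n+1})'''\,g\,\dd^2z=-\frac12\,\delta_{n,2}.
\]
By (\ref{diff}), the element $\ell\,a+[X,a]+c\,\omega(X,a)=\dd(Xa)$ is exact. Hence
\[
L_n\tau=\cl{\beta_n}+\frac c2\,\delta_{n,2}\vac,\qquad
\beta_n=-[X,a]=\big((n+1)z^ng-z^{n+1}g'\big)\,\dd\zbar\,\partial_z .
\]

The form $\beta_n$ has weight $2-n$. By Lemma \ref{cauchy}(a), the class of a form is determined by its moments $m_k$ with $k\ge2$. For $n\ge1$ these all vanish, so $\cl{\beta_n}=0$. Integration by parts gives $m_2(\beta_0)=2$ and $m_3(\beta_{-1})=1$. The first equality shows that $\cl{\beta_0}=2\tau$. The second, with Lemma \ref{modes} applied to $v=1$, shows that $\cl{\beta_{-1}}=L_{-3}\vac=T\tau$.
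\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Sections \ref{secenv} and \ref{seccheck} that $\sVir_c$ is a factorization algebra and that $V=\VVert(\sVir_c)$ is defined. Substituting Lemma \ref{ope} into the commutator formula (\ref{comm}) gives
\[
[L_m,L_n]=-(m+n+2)L_{m+n}+2(m+1)L_{m+n}+\binom{m+1}3\frac c2\,\delta_{m,-n},
\]
which is (\ref{vir}). Also $L_n\vac=\tau_{(n+1)}\vac=0$ for $n\ge-1$. So there is a unique $R$-linear map $\Psi:\bVir_c\to V$ that preserves the vacuum and commutes with every $L_n$.

Applying Lemma \ref{modes} $p$ times, we find that $\Psi$ sends the basis vector (\ref{pbw}) to a class $\cl{\ell_1\cdots\ell_p}$ with $\ell_i$ normalized of weight $k_i$. By Proposition \ref{basis} with $r=\infty$, these classes form an $R$-basis of $V$. Thus $\Psi$ is bijective.

Finally, consider the $R$-submodule of those $u\in\bVir_c$ such that $\Psi\circ u_{(n)}=(\Psi u)_{(n)}\circ\Psi$ for all $n$. It contains $\vac$. It contains $L_{-2}\vac$, because $\Psi(L_{-2}\vac)=\tau$. By (\ref{iter}) it is closed under all the products $u_{(m)}v$, so it contains every vector (\ref{pbw}). Hence $\Psi$ preserves all products, and with them $Tu=u_{(-2)}\vac$. It is therefore an isomorphism of vertex algebras over $R$.
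\end{proof}

\begin{remark}
In \cite{W} the Virasoro algebra acts on $V$ through multiplication by annular forms $f(z\zbar)z^{n+2}\dd\zbar\,\partial_z$, and $\Psi$ is also asserted to be a map of modules for this action. These forms have weight $-n$, and once normalized they act by our $L_n$. Indeed, let $\beta$ be the difference of two normalized forms of weight $-n$ supported in $|z|>r$. All of its moments vanish, so by Lemma \ref{cauchy} the vector field $G\beta$ is compactly supported in $|z|>r$. Then $\beta\,v=\dd(G\beta\cdot v)$ for every $v\in\sVir_c(D_r)$ of degree zero. So Lemma \ref{modes} holds for every normalized form of weight $-n$ supported in $|z|>r$.
\end{remark}

\end{document}
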